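\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=2.7cm]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=red]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\bF}{\mathbb F}
\newcommand{\bH}{\mathbb H}
\newcommand{\bL}{\mathbb L}
\newcommand{\bS}{\mathbb S}
\newcommand{\cA}{\mathcal A}
\newcommand{\cF}{\mathcal F}
\newcommand{\cY}{\mathcal Y}
\newcommand{\one}{\mathbf 1}
\newcommand{\e}{\varepsilon}
\newcommand{\hT}{\hat\Theta}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{\bf A Short Proof of the Feynman--Kac Formula for Extended Backward Stochastic Volterra Integral Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
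\maketitle

\noindent{\bf Abstract.}
H.~Wang showed that a Markovian extended backward stochastic Volterra integral equation represents the classical solution of a non-local, possibly degenerate, parabolic system. We prove this theorem from It\^o's formula and the basic theory of Lipschitz forward and backward stochastic differential equations. One result on continuous dependence on a parameter, applied three times, produces the solution and its two spatial derivatives. The parabolic system is then read off from the mean and the variance of a single identity. The coefficients need two bounded derivatives instead of three.

\medskip
\noindent{\bf Keywords.}
Backward stochastic Volterra integral equation, nonlinear Feynman--Kac formula, non-local parabolic system, degenerate diffusion.

\medskip
\noindent{\bf AMS subject classifications.} 60H20, 60H30, 35K40, 35K65.

\section{Introduction}

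Fix $T>0$ and a $d$-dimensional Brownian motion $W$ on a complete probability space $(\Omega,\cF,\mathbb P)$. Write $\bF=\{\cF_r\}$ for its augmented filtration, and put $\Delta=\{(t,r):0\le t\le r\le T\}$. For an initial pair $(s,x)\in[0,T]\times\R^d$, we study the system
\begin{align}
X(r)&=x+\int_s^{r\vee s}b(\tau,X(\tau))\,d\tau+\int_s^{r\vee s}\sigma(\tau,X(\tau))\,dW(\tau),\label{sde}\\
Y(t,r)&=\psi(t,X(T))+\int_r^Tg(t,\tau,\Xi(t,\tau))\,d\tau-\int_r^TZ(t,\tau)\,dW(\tau),\qquad (t,r)\in\Delta,\label{ebsvie}
\end{align}
in which $Y$ is $\R^m$-valued, $Z$ is $\R^{m\times d}$-valued, and
\begin{equation}\label{Xi}
\Xi(t,r)=\big(X(r),\,Y(t,r),\,Y(r,r),\,Z(t,r)\big).
\end{equation}
The superscript $s,x$ will indicate the initial pair. Following Wang \cite{W}, \eqref{ebsvie} is called an \emph{extended backward stochastic Volterra integral equation} (EBSVIE, for short). The corresponding parabolic system on $\Delta\times\R^d$ is
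\begin{equation}\label{pde}
\left\{\begin{aligned}
&\Theta_s(t,s,x)+\cA_s\Theta(t,s,x)
+g\big(t,s,x,\Theta(t,s,x),\Theta(s,s,x),\Theta_x(t,s,x)\sigma(s,x)\big)=0,\\
&\Theta(t,T,x)=\psi(t,x),
\end{aligned}\right.
\end{equation}
where $\cA_s=\frac12\sum_{i,j}(\sigma\sigma^\top)_{ij}(s,x)\partial_{x_i}\partial_{x_j}+\sum_ib_i(s,x)\partial_{x_i}$ acts on each component.

\medskip
Two special cases came first. When $g$ and $\psi$ do not depend on $t$, \eqref{ebsvie} is a backward stochastic differential equation (BSDE, for short), and its link with \eqref{pde} is the nonlinear Feynman--Kac formula of Pardoux--Peng \cite{PP}. When $g$ does not involve $Y(t,r)$, the diagonal of $Y$ solves a backward stochastic Volterra integral equation, as studied by Lin \cite{Lin} and Yong \cite{Y08}. For that case, T.~Wang--Yong \cite{WY} solved \eqref{pde} analytically under uniform ellipticity. The non-local term $\Theta(s,s,x)$ originates in time-inconsistent control \cite{Y12}.

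\medskip
The main result of \cite{W}, Theorem 5.2 there, needs no ellipticity. It states that
\begin{equation}\label{hat}
\hT(t,s,x)=Y^{s,x}(t,s),\qquad (t,s,x)\in\Delta\times\R^d,
\end{equation}
is the unique classical solution of \eqref{pde}. The proof follows \cite{PP}. Malliavin calculus and the inverse Jacobian of the flow give a continuous version of $Z$. A truncation argument bounds the supremum of the diagonal $Y(r,r)$. Kolmogorov's criterion supplies pathwise regularity in the initial pair, and the equation is obtained as a limit along partitions of $[s,T]$.

The closest later work we know is by Wang--Yong--Zhang \cite{WYZ}. They treat path-dependent Volterra systems whose generator does not involve $Y(t,r)$, and they obtain the time derivative from a short-time bound on the distance between $Z$ and an approximating process. Hamaguchi \cite{H} solved EBSVIEs in spaces of process-valued continuous functions of $t$, and studied differentiability in $t$.

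\medskip
The proof below uses none of the four tools of \cite{W} just listed. It rests on two observations.
\begin{enumerate}[(i)]
\item A difference quotient in $x$ with step $h$ solves a linear system of the same type as \eqref{sde}--\eqref{ebsvie}, and this system still makes sense at $h=0$. Continuity in the parameter $h$ is then differentiability in $x$. So the existence theorem, proved with a parameter, also gives both spatial derivatives. No rates of convergence are required.
\item The increment $\hT(t,s,x)-\hT(t,s+\e,x)$ is a Lebesgue integral plus a stochastic integral, and it is deterministic. Taking variances shows that $Z$ is close to $\hT_x\sigma$ on $[s,s+\e]$. Taking means then gives \eqref{pde}. Thus $Z$ need not be identified beforehand, and no regularity of $Z$ in time is used.
\end{enumerate}
These steps build on known ideas. Linear equations for difference quotients appear in \cite{PP,W}, and differentiation of diffusions in $L^p$ is classical \cite{K}. The spaces we use, and Lemma \ref{calc}(ii), are essentially those of \cite{H}. It\^o's formula for the solution frozen at time $s+\e$ comes from \cite{PP}. Short-time approximation of $Z$ is used in \cite{BCHMP} and, for our present purpose, in \cite{WYZ}; here the required bound is just the It\^o isometry on one interval. The only outside results we need, beyond standard stochastic calculus, are stated in Lemma \ref{std}.

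\medskip
Section \ref{S2} fixes the assumptions and notation. Section \ref{S3} solves EBSVIEs that depend on a parameter. Section \ref{S4} treats the Markov property and the spatial derivatives of $\hT$. The main result is Theorem \ref{main} in Section \ref{S5}.

\section{Preliminaries}\label{S2}

The \emph{space variables} are $x\in\R^d$ for $b,\sigma,\psi$, and $(x,y,y',z)\in\R^d\times\R^m\times\R^m\times\R^{m\times d}$ for $g$. We write $\xi$ for either, and $D$ for differentiation in $\xi$. The time variables range over $[0,T]$ for $b,\sigma,\psi$, and over $\Delta$ for $g$.

\medskip
\noindent{\bf (H)} Each $F\in\{b,\sigma,\psi,g\}$ is twice differentiable in $\xi$. The functions $F,DF,D^2F$ are jointly continuous in all variables, and $DF,D^2F$ are bounded.

\begin{remark}\label{weaker}
Assumptions (F.1) and (B.4) of \cite[Theorem 5.2]{W} require each $F$ to be continuous, with bounded spatial derivatives of orders one, two and three. They imply (H). Indeed, $DF$ is then a uniform limit of difference quotients of $F$, and $D^2F$ is a uniform limit of difference quotients of $DF$. Hence both are jointly continuous.
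\end{remark}

Let $\|\cdot\|_p$ be the norm of $L^p(\Omega)$. For a process $U$, put
$$
|U|_{\infty,s}=\sup_{s\le r\le T}|U(r)|,\qquad |U|_{q,s}=\Big(\int_s^T|U(r)|^q\,dr\Big)^{1/q},\quad q=1,2,
$$
and omit $s$ when $s=0$. We use three kinds of spaces, with values in any Euclidean space:
\begin{align*}
\bL&=\{\zeta:\ \zeta\text{ is $\cF_T$-measurable and }\|\zeta\|_p<\infty\text{ for all }p\ge2\},\\
\bS&=\{U:\ U\text{ is continuous and adapted, and }|U|_\infty\in\bL\},\\
\bH^q&=\{U:\ U\text{ is progressive and }|U|_q\in\bL\},\qquad q=1,2.
\end{align*}
Convergence in these spaces means convergence in the corresponding norm for \emph{every} $p\ge2$. Convergence in measure refers to $dr\otimes d\mathbb P$. We write $L$ for Lipschitz constants and $C$ for constants that may change from line to line.

\begin{lemma}\label{calc}
Let $q\in\{1,2\}$.
\begin{enumerate}[\rm(i)]
\item Multiplication is continuous from $\bH^2\times\bH^2$ to $\bH^1$, from $\bS\times\bS$ to $\bS$, and from $\bL\times\bL$ to $\bL$.
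\item If the $A_n$ are progressive and uniformly bounded, $A_n\to A$ in measure, and $U_n\to U$ in $\bH^q$, then $A_nU_n\to AU$ in $\bH^q$.
\item Let $f_n,f$ be progressive and $L$-Lipschitz in $\xi$, with $f_n(\cdot,\xi)\to f(\cdot,\xi)$ in $\bH^q$ for each $\xi$. If $U_n\to U$ in $\bH^2$, then $f_n(\cdot,U_n)\to f(\cdot,U)$ in $\bH^q$.
\end{enumerate}
Parts {\rm(ii)} and {\rm(iii)} also hold for random variables, with $\bL$ in place of $\bH^q$ and $\bH^2$.
\end{lemma}

\begin{proof}
Part (i) is the Cauchy--Schwarz inequality, and (ii) is dominated convergence. For (iii), let $V$ be progressive with finitely many values $\xi_j$. Then
$$
|f_n(\cdot,U_n)-f(\cdot,U)|\le L|U_n-U|+2L|U-V|+\sum_j|f_n(\cdot,\xi_j)-f(\cdot,\xi_j)|,
$$
and such $V$ are dense in $\bH^2$. The proofs for random variables are the same.
\end{proof}

The next lemma is standard. For (i), see \cite[Chapter 3]{Z}. For (ii), see \cite[Proposition 3.2 and Theorem 4.2]{BDHPS}.

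\begin{lemma}\label{std}
Let $p\ge2$ and $s\in[0,T]$, and let $a\ge0$ be progressive. Below, $C$ depends only on $p,L,T$ and the dimensions.
\begin{enumerate}[\rm(i)]
\item A stochastic differential equation with a deterministic initial value, whose coefficients are progressive, uniformly Lipschitz, and in $\bH^2$ at $x=0$, has a unique solution, and it lies in $\bS$. If $dX=\beta\,dr+\gamma\,dW$ on $[s,T]$ and $|\beta|+|\gamma|\le a+L|X|$, then
$$
\big\||X|_{\infty,s}\big\|_p\le C\big\||X(s)|+|a|_{2,s}\big\|_p .
$$
\item A BSDE with terminal value in $\bL$, whose generator is progressive, uniformly Lipschitz, and in $\bH^1$ at $(y,z)=0$, has a unique solution in $\bS\times\bH^2$. Suppose that $dY=-f\,dr+Z\,dW$ on $[s,T]$, that $|Z|_{2,s}<\infty$ a.s., that $|Y|_{\infty,s}\in L^p(\Omega)$, and that $|f|\le a+L(|Y|+|Z|)$. Then
$$
\big\||Y|_{\infty,s}+|Z|_{2,s}\big\|_p\le C\big\||Y(T)|+|a|_{1,s}\big\|_p .
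$$
\end{enumerate}
\end{lemma}

\section{Well-posedness}\label{S3}

For $p\ge2$ and $s\in[0,T]$, let $\cY^p_s$ consist of the families $(Y(t,\cdot),Z(t,\cdot))_{t\in[0,T]}$ with the following properties:
\begin{itemize}
\item on $[s\vee t,T]$, the process $Y(t,\cdot)$ is continuous and adapted, and $Z(t,\cdot)$ is progressive with square-integrable paths;
\item the diagonal $Y(r,r)$, $s\le r\le T$, has a progressive modification, which we always use;
\item $\sup_t\big\||Y(t,\cdot)|_{\infty,s\vee t}\big\|_p<\infty$.
\end{itemize}
An \emph{adapted solution on $[s,T]$} of an EBSVIE is a member of $\cY^2_s$ that satisfies the equation on $[s\vee t,T]$ for every $t$.

\begin{lemma}\label{volterra}
Let $(Y,Z)\in\cY^p_s$. Suppose that for every $t$, on $[s\vee t,T]$,
\begin{gather*}
dY(t,r)=-f(t,r)\,dr+Z(t,r)\,dW(r),\\
|f(t,r)|\le a(t,r)+L\big(|Y(t,r)|+|Y(r,r)|+|Z(t,r)|\big),
\end{gather*}
where $a(t,\cdot)\ge0$ is progressive. Then, with $C$ as in Lemma \ref{std},
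$$
\sup_t\big\||Y(t,\cdot)|_{\infty,s\vee t}+|Z(t,\cdot)|_{2,s\vee t}\big\|_p
\le C\sup_t\big\||Y(t,T)|+|a(t,\cdot)|_{1,s\vee t}\big\|_p .
$$
\end{lemma}

\begin{proof}
Let $K$ be the supremum on the right. By Lemma \ref{std}(ii) and Minkowski's inequality,
$$
\big\||Y(t,\cdot)|_{\infty,s\vee t}+|Z(t,\cdot)|_{2,s\vee t}\big\|_p\le CK+C\int_{s\vee t}^T\|Y(r,r)\|_p\,dr .
$$
For $t\ge s$, the left side dominates the bounded function $\|Y(t,t)\|_p$. Gr\"onwall's inequality gives $\|Y(t,t)\|_p\le CK$, and we insert this in the integral.
\end{proof}

We now allow random coefficients that depend on a parameter $\lambda$ in a closed subset $\Lambda$ of a Euclidean space. With $\Xi$ as in \eqref{Xi}, and with $\lambda$ suppressed, consider for $(t,r)\in[0,T]^2$ the system
\begin{equation}\label{system}
\left\{\begin{aligned}
X(r)&=\eta+\int_0^r\bar b(\tau,X(\tau))\,d\tau+\int_0^r\bar\sigma(\tau,X(\tau))\,dW(\tau),\\
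Y(t,r)&=\bar\psi(t,X(T))+\int_r^T\bar g(t,\tau,\Xi(t,\tau))\,d\tau-\int_r^TZ(t,\tau)\,dW(\tau).
\end{aligned}\right.
\end{equation}

\noindent{\bf (C)} The initial value $\eta\in\R^d$ is continuous in $\lambda$. The four coefficients are Lipschitz in $\xi$, uniformly in all other variables. For each fixed $\xi$, the map
$$
(\lambda,t)\longmapsto\big(\bar b(\cdot,\xi),\,\bar\sigma(\cdot,\xi),\,\bar\psi(t,\xi),\,\bar g(t,\cdot,\xi)\big)\in\bH^2\times\bH^2\times\bL\times\bH^1
$$
is continuous.

\begin{theorem}\label{wp}
Under {\rm(C)}, for each $\lambda$ the system \eqref{system} has a unique solution with $(Y,Z)\in\cY^2_0$ and $(Y(t,\cdot),Z(t,\cdot))\in\bS\times\bH^2$ for all $t$. The map
$$
(\lambda,t)\longmapsto\big(X,\,Y(t,\cdot),\,\Xi(t,\cdot)\big)\in\bS\times\bS\times\bH^2
$$
is continuous. Every adapted solution on $[s,T]$ of the second equation is a restriction of $(Y,Z)$.
\end{theorem}

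\begin{proof}
Lemma \ref{std}(i) gives $X$. Together with Lemma \ref{calc}(iii), it shows that $\lambda\mapsto X\in\bS$ is continuous. The last assertion is Lemma \ref{volterra} applied to a difference of solutions. It determines the diagonal, and uniqueness on the whole square then follows from uniqueness for BSDEs. It remains to construct a continuous family of solutions.

\smallskip
\emph{Step 1: The iteration.}
Start from $(Y_0,Z_0)=0$. Suppose that $(\lambda,t)\mapsto Y_n(t,\cdot)\in\bS$ is continuous. Then $V_n(r)=Y_n(r,r)$ is adapted, and $(\lambda,r)\mapsto V_n(r)\in\bL$ is continuous. In particular, $V_n$ has a progressive modification. Since
$$
\big\||V|_2\big\|_p\le\sqrt T\,\sup_r\|V(r)\|_p
$$
for progressive $V$, the map $\lambda\mapsto V_n\in\bH^2$ is continuous.

Let $(Y_{n+1}(t,\cdot),Z_{n+1}(t,\cdot))$ solve the BSDE with terminal value $\bar\psi(t,X(T))$ and generator $\bar g(t,r,X(r),y,V_n(r),z)$. By Lemmas \ref{std}(ii) and \ref{calc}(iii), this solution is continuous in $(\lambda,t)$ with values in $\bS\times\bH^2$. So the iteration can be continued.

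\smallskip
\emph{Step 2: Convergence.}
Fix $p\ge2$ and put $\delta_n(r)=\|V_{n+1}(r)-V_n(r)\|_p$. For $n\ge1$ and $\rho,t\in[0,T]$, Lemma \ref{std}(ii) gives
$$
\big\||(Y_{n+1}-Y_n)(t,\cdot)|_{\infty,\rho}+|(Z_{n+1}-Z_n)(t,\cdot)|_{2,\rho}\big\|_p\le C\int_\rho^T\delta_{n-1}(r)\,dr .
$$
The choice $\rho=t$ yields $\delta_n\le\frac{(CT)^n}{n!}\max\delta_0$. The choice $\rho=0$ then shows that the iterates converge in $\bS\times\bH^2$, uniformly for $(\lambda,t)$ in compact sets. Their limit is therefore continuous in $(\lambda,t)$, its diagonal is the limit of $V_n$ in $\bH^2$ and is continuous in $\lambda$ as in Step 1, and it solves \eqref{system}.
\end{proof}

\section{Regularity of the adapted solution}\label{S4}

From now on, (H) is in force. The system \eqref{sde}--\eqref{ebsvie} is the restriction to $\Delta$ of \eqref{system} with $\lambda=(s,x)$, $\eta=x$, and coefficients
\begin{equation}\label{coef}
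\one_{\{r\ge s\}}b(r,\cdot),\qquad \one_{\{r\ge s\}}\sigma(r,\cdot),\qquad \psi(t,\cdot),\qquad \one_{\{r\ge t\}}g(t,r,\cdot).
\end{equation}
These satisfy (C) by bounded convergence. Theorem \ref{wp} thus defines $(X^{s,x},Y^{s,x},Z^{s,x})$.

We first record the Markov property, which is familiar for BSDEs \cite{EPQ}.

\begin{proposition}\label{markov}
The function $\hT$ in \eqref{hat} is deterministic and continuous, and
\begin{equation}\label{flow}
Y^{s,x}(t,r)=\hT(t,r,X^{s,x}(r))\quad\text{a.s.},\qquad\text{for each }r\in[s\vee t,T].
\end{equation}
\end{proposition}

\begin{proof}
Let $\bF^s$ be the augmented filtration of $W(\cdot)-W(s)$ on $[s,T]$. The process $X^{s,x}$ is $\bF^s$-adapted there. A BSDE on $[s,T]$ with $\bF^s$-adapted data can be solved in $\bF^s$, and that solution is also its solution in $\bF$. By induction, all the iterates in the proof of Theorem \ref{wp} are $\bF^s$-adapted on $[s,T]$, and so is their limit. Hence $Y^{s,x}(t,s)$ is a constant. It equals $\E Y^{s,x}(t,s)$, which is continuous in $(t,s,x)$ by Theorem \ref{wp}.

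Next fix $r\ge s\vee t$, $x'\in\R^d$ and $A\in\cF_r$. On $[r,T]$, subtract the equations for the initial pairs $(s,x)$ and $(r,x')$, and multiply by $\one_A$. Lemmas \ref{volterra} and \ref{std}(i) give
$$
\big\|\one_A\big(Y^{s,x}(t,r)-\hT(t,r,x')\big)\big\|_2\le C\big\|\one_A\big(X^{s,x}(r)-x'\big)\big\|_2 ,
$$
with $C$ independent of $A$ and $x'$. Since $A\in\cF_r$ is arbitrary,
$$
|Y^{s,x}(t,r)-\hT(t,r,x')|\le C|X^{s,x}(r)-x'|\quad\text{a.s.}
$$
Outside one null set this holds for all $x'\in\mathbb Q^d$. Letting $x'\to X^{s,x}(r,\omega)$ proves \eqref{flow}.
\end{proof}

\begin{theorem}\label{reg}
The derivatives $\hT_x$ and $\hT_{xx}$ exist, and they are continuous and bounded on $\Delta\times\R^d$.
\end{theorem}

\begin{proof}
We suppress $s$ and treat the four coefficients together. Let $F$ be any one of the functions in \eqref{coef}. When $\Xi$ appears as an argument of $F$ or of its derivatives, it stands for $X(r)$ in the case of $b$ and $\sigma$, for $X(T)$ in the case of $\psi$, and for $\Xi(t,r)$ in the case of $g$. The same convention applies to other quadruples of the form \eqref{Xi}.

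Fix coordinate vectors $e,e'\in\R^d$. For $h\in\R$ and $k=1,2$, put
$$
F_k^{x,h}=\int_0^1D^kF\big(\Xi^x+\theta(\Xi^{x+he}-\Xi^x)\big)\,d\theta .
$$
Then $F_1^{x,0}=DF(\Xi^x)$, and
\begin{equation}\label{mv}
D^{k-1}F(\Xi^{x+he})-D^{k-1}F(\Xi^x)=F_k^{x,h}\,(\Xi^{x+he}-\Xi^x).
\end{equation}
By (H), the $F_k^{x,h}$ are uniformly bounded. By (H) and Theorem \ref{wp}, they are continuous in measure (in probability, for $\psi$) as functions of $(t,s,x,h)$, including at $h=0$.

\smallskip
\emph{Step 1: The first derivative.}
Consider \eqref{system} with parameter $\lambda=(s,x,h)$, initial value $e$, and the four linear coefficients
$$
\xi\longmapsto F_1^{x,h}\,\xi .
$$
Condition (C) holds by Lemma \ref{calc}(ii). Let $P_e^{x,h}$ be the quadruple \eqref{Xi} formed from the solution. For $h\ne0$, \eqref{mv} shows that $(\Xi^{x+he}-\Xi^x)/h$ solves this system. By uniqueness,
\begin{equation}\label{P}
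P_e^{x,h}=\frac{\Xi^{x+he}-\Xi^x}{h},\qquad h\ne0 .
\end{equation}
Take the $Y$-component of $P_e^{x,h}$ at $(t,s)$, and then its expectation. By Theorem \ref{wp}, the result is a continuous function of $(t,s,x,h)$. By \eqref{P}, for $h\ne0$ it equals $[\hT(t,s,x+he)-\hT(t,s,x)]/h$. Therefore $\partial_e\hT$ exists, is the value of this function at $h=0$, and is continuous.

\smallskip
\emph{Step 2: The second derivative.}
Now consider \eqref{system} with initial value $0$ and the four affine coefficients
$$
\xi\longmapsto DF(\Xi^x)\,\xi+R_F^{x,h},\qquad R_F^{x,h}=F_2^{x,h}\big[P_e^{x,h},\,P_{e'}^{x+he,0}\big].
$$
For $F=g$, both arguments of the bilinear form are continuous in $\bH^2$, so $R_F^{x,h}$ is continuous in $\bH^1$ by Lemma \ref{calc}. For the other three coefficients, only the $X$-components enter, and these are continuous in $\bS$. Hence $R_F^{x,h}$ is continuous in $\bH^2$ for $b$ and $\sigma$, and in $\bL$ for $\psi$. So (C) holds again. Let $Q^{x,h}$ be the resulting quadruple.

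For $h\ne0$, \eqref{mv} and \eqref{P} give
$$
\frac{DF(\Xi^{x+he})P_{e'}^{x+he,0}-DF(\Xi^x)P_{e'}^{x,0}}{h}
=DF(\Xi^x)\,\frac{P_{e'}^{x+he,0}-P_{e'}^{x,0}}{h}+R_F^{x,h}.
$$
By uniqueness, $Q^{x,h}=(P_{e'}^{x+he,0}-P_{e'}^{x,0})/h$. As in Step 1, $\partial_e\partial_{e'}\hT$ exists and is continuous. It is the expectation of the $Y$-component of $Q^{x,0}$ at $(t,s)$.

\smallskip
\emph{Step 3: Bounds.}
All constants here are independent of $(t,s,x)$. Apply Lemmas \ref{std}(i) and \ref{volterra} on $[0,T]$, with $p=4$, to the system of Step 1. They bound $\hT_x$, the $L^4$-norm of the supremum of the $X$-component of $P_e^{x,0}$, and $\big\||P_e^{x,0}(t,\cdot)|_{2,t}\big\|_4$. By the Cauchy--Schwarz inequality,
$$
\big\||R_b^{x,0}|_2+|R_\sigma^{x,0}|_2+|R_\psi^{x,0}(t)|+|R_g^{x,0}(t,\cdot)|_{1,t}\big\|_2\le C .
$$
The same two lemmas with $p=2$, applied to the system of Step 2, now bound $\hT_{xx}$.
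\end{proof}

\section{EBSVIEs and parabolic PDEs}\label{S5}

A \emph{classical solution} is a function $\Theta\in C^{0,1,2}(\Delta\times\R^d;\R^m)$ that satisfies \eqref{pde}; thus $\Theta,\Theta_s,\Theta_x,\Theta_{xx}$ are continuous up to the boundary. Uniqueness is understood in the class of solutions for which
\begin{equation}\label{class}
\sup_{0\le t\le T}\E\sup_{s\vee t\le r\le T}|\Theta(t,r,X^{s,x}(r))|^2<\infty\qquad\text{for all }(s,x).
\end{equation}
Since $X^{s,x}\in\bS$, this class contains every solution of polynomial growth in $x$, uniformly on $\Delta$. Some such restriction is necessary; see Remark \ref{tych}.

We begin with the usual verification argument, as in \cite{PP,WY,W}.

\begin{theorem}\label{verif}
Let {\rm(H)} hold, and let $\Theta$ be a classical solution of \eqref{pde} satisfying \eqref{class}. Then for all $t,s,x$, on $[s\vee t,T]$,
\begin{equation}\label{rep}
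Y^{s,x}(t,r)=\Theta(t,r,X^{s,x}(r)),\qquad Z^{s,x}(t,r)=\Theta_x(t,r,X^{s,x}(r))\,\sigma(r,X^{s,x}(r)),
\end{equation}
the second equality holding $dr\otimes d\mathbb P$-a.e. In particular, $\Theta=\hT$.
\end{theorem}

\begin{proof}
By \eqref{class}, the right sides of \eqref{rep} form a member of $\cY^2_s$. By It\^o's formula and \eqref{pde}, it satisfies \eqref{ebsvie} on $[s\vee t,T]$ for every $t$. Theorem \ref{wp} gives \eqref{rep}. Finally, take $r=s\ge t$.
\end{proof}

By Remark \ref{weaker}, the following result applies under the hypotheses of \cite[Theorem 5.2]{W}.

\begin{theorem}\label{main}
Let {\rm(H)} hold. Then $\hT(t,s,x)=Y^{s,x}(t,s)$ is a classical solution of \eqref{pde}, with $\hT_x$ and $\hT_{xx}$ bounded. It is the unique classical solution satisfying \eqref{class}, and \eqref{rep} holds with $\Theta=\hT$.
\end{theorem}

\begin{proof}
By Proposition \ref{markov} and Theorem \ref{reg}, $\hT$ grows at most linearly in $x$, so it satisfies \eqref{class}. Also $\hT(t,T,x)=\psi(t,x)$. In view of Theorem \ref{verif}, it only remains to compute $\hT_s$.

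Fix $0\le t\le s<T$ and $x\in\R^d$, and drop the superscript $s,x$. For $0<\e\le T-s$, put
$$
\varphi=\hT(t,s+\e,\cdot),\qquad \tilde Z(r)=\varphi_x(X(r))\,\sigma(r,X(r)).
$$
By \eqref{flow}, $Y(t,s+\e)=\varphi(X(s+\e))$. Expand the left side on $[s,s+\e]$ by \eqref{ebsvie}, and the right side by It\^o's formula. This gives
\begin{equation}\label{key}
\hT(t,s,x)-\hT(t,s+\e,x)=I+\int_s^{s+\e}\big(\tilde Z(r)-Z(t,r)\big)\,dW(r),
\end{equation}
where
$$
I=\int_s^{s+\e}\big[\cA_r\varphi(X(r))+g(t,r,\Xi(t,r))\big]\,dr .
$$
The left side of \eqref{key} is a constant, and the integrand of the stochastic integral lies in $\bH^2$. Hence the left side equals $\E I$, and the stochastic integral equals $\E I-I$.

\smallskip
\emph{Step 1: The variance.}
By the It\^o isometry and the Cauchy--Schwarz inequality,
\begin{align*}
\E\int_s^{s+\e}|\tilde Z(r)-Z(t,r)|^2\,dr&=\E|I-\E I|^2\le\E|I|^2\\
&\le C\e\,\E\int_s^{s+\e}\big(1+|X(r)|^4+|\Xi(t,r)|^2\big)\,dr=o(\e),
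\end{align*}
because the last integrand is integrable on $[s,T]\times\Omega$ and does not depend on $\e$. Another application of the Cauchy--Schwarz inequality gives
\begin{equation}\label{small}
\E\int_s^{s+\e}|\tilde Z(r)-Z(t,r)|\,dr=o(\e).
\end{equation}

\smallskip
\emph{Step 2: The mean.}
For $t\le r\le\rho\le T$, define
$$
H(t,r,\rho,x)=\cA_r\hT(t,\rho,x)+g\big(t,r,x,\hT(t,r,x),\hT(r,r,x),\hT_x(t,\rho,x)\sigma(r,x)\big).
$$
This function is continuous, and $|H|\le C(1+|x|^2)$. Since $g$ is Lipschitz, \eqref{small} allows us to replace $Z(t,r)$ by $\tilde Z(r)$ in $\E I$ at a cost of $o(\e)$. We also express $Y(t,r)$ and $Y(r,r)$ by \eqref{flow}. Dominated convergence then gives, as $\e\downarrow0$,
$$
\frac{\hT(t,s,x)-\hT(t,s+\e,x)}{\e}
=\E\,\frac1\e\int_s^{s+\e}H(t,r,s+\e,X(r))\,dr+o(1)\longrightarrow H(t,s,s,x).
$$
A continuous function with a continuous right derivative is the integral of that derivative. Therefore
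$$
\hT(t,s,x)=\psi(t,x)+\int_s^TH(t,r,r,x)\,dr,\qquad (t,s,x)\in\Delta\times\R^d .
$$
Thus $\hT\in C^{0,1,2}(\Delta\times\R^d;\R^m)$, and it satisfies \eqref{pde}.
\end{proof}

\begin{remark}\label{tych}
No uniqueness class is named in \cite[Theorem 5.2]{W}. The proof there applies uniqueness for the EBSVIE to the processes in \eqref{rep}, in a space that presupposes \eqref{class}. So Theorem \ref{main} covers every solution to which that proof applies. Unrestricted uniqueness is false. Take $d=m=1$, $\sigma=1$ and $b=g=\psi=0$, and let $v$ be Tychonoff's nonzero smooth solution \cite{T} of $v_\tau=\frac12v_{xx}$, $v(0,\cdot)=0$. Then both $0$ and $v(T-s,x)$ solve \eqref{pde}.
\end{remark}

\begin{remark}
The proof in \cite{W} passes through Theorem 4.7 of that paper, which assumes in addition a uniform modulus of continuity in $t$ for $g$ and $\psi$ (condition (B.5)). Here joint continuity suffices. As in \cite{W}, $\sigma$ may be degenerate and may grow linearly, and $m$ is arbitrary. The Malliavin differentiability of $(Y,Z)$, established in \cite{W} along the way, is neither used nor reproved.
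\end{remark}

\begin{thebibliography}{99}

\bibitem{BCHMP} Ph.~Briand, F.~Coquet, Y.~Hu, J.~M\'emin and S.~Peng, \emph{A converse comparison theorem for BSDEs and related properties of $g$-expectation}, Electron. Commun. Probab. 5 (2000), 101--117.

\bibitem{BDHPS} Ph.~Briand, B.~Delyon, Y.~Hu, E.~Pardoux and L.~Stoica, \emph{$L^p$ solutions of backward stochastic differential equations}, Stochastic Process. Appl. 108 (2003), 109--129.

\bibitem{EPQ} N.~El Karoui, S.~Peng and M.~C.~Quenez, \emph{Backward stochastic differential equations in finance}, Math. Finance 7 (1997), 1--71.

\bibitem{H} Y.~Hamaguchi, \emph{Extended backward stochastic Volterra integral equations and their applications to time-inconsistent stochastic recursive control problems}, Math. Control Relat. Fields 11 (2021); arXiv:2004.14346.

\bibitem{K} N.~V.~Krylov, \emph{Controlled Diffusion Processes}, Springer, New York, 1980.

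\bibitem{Lin} J.~Lin, \emph{Adapted solution of a backward stochastic nonlinear Volterra integral equation}, Stoch. Anal. Appl. 20 (2002), 165--183.

\bibitem{PP} E.~Pardoux and S.~Peng, \emph{Backward stochastic differential equations and quasilinear parabolic partial differential equations}, Lecture Notes in Control and Inform. Sci. 176, Springer, 1992, 200--217.

\bibitem{T} A.~Tychonoff, \emph{Th\'eor\`emes d'unicit\'e pour l'\'equation de la chaleur}, Mat. Sb. 42 (1935), 199--216.

\bibitem{W} H.~Wang, \emph{Extended backward stochastic Volterra integral equations, quasilinear parabolic equations, and Feynman--Kac formula}, arXiv:1908.07168 (2019).

\bibitem{WYZ} H.~Wang, J.~Yong and J.~Zhang, \emph{Path dependent Feynman--Kac formula for forward backward stochastic Volterra integral equations}, Ann. Inst. Henri Poincar\'e Probab. Stat. 58 (2022); arXiv:2004.05825.

\bibitem{WY} T.~Wang and J.~Yong, \emph{Backward stochastic Volterra integral equations---representation of adapted solutions}, Stochastic Process. Appl. 129 (2019), 4926--4964.

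\bibitem{Y08} J.~Yong, \emph{Well-posedness and regularity of backward stochastic Volterra integral equations}, Probab. Theory Related Fields 142 (2008), 21--77.

\bibitem{Y12} J.~Yong, \emph{Time-inconsistent optimal control problems and the equilibrium HJB equation}, Math. Control Relat. Fields 2 (2012), 271--329.

\bibitem{Z} J.~Zhang, \emph{Backward Stochastic Differential Equations: From Linear to Fully Nonlinear Theory}, Springer, New York, 2017.

\end{thebibliography}

\end{document}
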